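\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\omh}{\widehat{\omega}}
\newcommand{\Gup}{\overline{\Gamma}}
\newcommand{\Glo}{\underline{\Gamma}}
\DeclareMathOperator{\ed}{ed}

\begin{document}

\title{Edit distance for all minimal rotations of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \textit{edit distance} between two words of length $N$ is $N$ minus the length of a longest common subsequence. We study the words obtained by coding a minimal rotation $x\mapsto x+\al$ of $\T^d$ by a box. For every such $\al$ and almost every box, we show that their diameter has upper growth exponent $\om/(\om+1)$ and lower growth exponent $\omh/(\omh+1)$, where $\om$ and $\omh$ are the ordinary and uniform Diophantine exponents of the linear form given by $\al$. Best and Peres had settled the case $d=1$ and the case of almost every $\al$. As an application, we characterize singular vectors by edit distance. We also show that no box is exceptional when $\om\leq (d+\sqrt{d^2+4})/2$, and that this threshold is sharp.
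\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Let $d\geq 1$ and $\T^d=\R^d/\Z^d$. A vector $\al\in\R^d$ is \textit{totally irrational} if $1,\al_1,\dots,\al_d$ are linearly independent over $\mathbb{Q}$. Given such a vector and $\be\in(0,1)^d$, we code the orbit of $x\in\T^d$ by the letters
\[
\xi_n(x)=\mathbf{1}_B(x+n\al),\qquad\text{where } B=\prod_{i=1}^d[0,\be_i).
\]
The \textit{edit distance} $\ed_N(x,y)$ is $N$ minus the length of a longest common subsequence of the words $(\xi_n(x))_{0\leq n<N}$ and $(\xi_n(y))_{0\leq n<N}$. Denote its maximum and its mean by
\[
D_N=\max_{x,y}\ed_N(x,y),\qquad E_N=\iint \ed_N(x,y)\,dx\,dy .
\]

Feldman \cite{Fel76} and Katok \cite{Kat77} brought this distance into ergodic theory in order to study Kakutani equivalence. Their theory does not distinguish between minimal rotations, all of which satisfy $D_N=o(N)$. To measure the rate, Best and Peres \cite{BP} considered the exponents
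\[
\Gup(\al,\be)=\limsup_{N\to\infty}\frac{\log D_N}{\log N},\qquad
\Glo(\al,\be)=\liminf_{N\to\infty}\frac{\log D_N}{\log N}.
\]
If $D_N$ is replaced by $\ed_N(x,y)$, the two limits are invariant under the ergodic $\Z^2$-action $(x,y)\mapsto(x+n\al,y+n'\al)$. Their almost sure values are denoted by $\Gup_{\cL}(\al,\be)$ and $\Glo_{\cL}(\al,\be)$.

Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the induced distance to the integer lattice. Let $\om=\om(\al)$ be the supremum of the numbers $w$ such that
\[
\|k\cdot\al\|\leq X^{-w},\qquad 0<|k|\leq X
\]
is solvable in $k\in\Z^d$ for an unbounded set of $X$. Requiring solvability for all large $X$ defines $\omh=\omh(\al)$. One has $d\leq\omh\leq\om\leq\infty$, and $\om=d$ for almost every $\al$.

For $d=1$, it was proved in \cite[Theorem 1]{BP} that for every irrational $\al$ and almost every $\be$,
\[
\Gup=\Gup_{\cL}=\frac{\om}{\om+1},\qquad \Glo=\frac12,\qquad \Glo_{\cL}=\min\Big\{\frac12,\frac1\om\Big\}.
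\]
Moreover, no $\be$ is exceptional if $\om$ is at most the golden mean, and this threshold is sharp \cite[Theorem 2]{BP}.

Much less was known for $d\geq2$. By \cite[Theorem 4]{BP}, all four exponents equal $d/(d+1)$ for rotations of low discrepancy, and so for almost every $\al$. The same paper proves the bounds $\Glo\leq d/(d+1)$ and $\Gup_{\cL}\geq 1/2$ when $\al$ is not singular. Here $\al$ is \textit{singular} if
\[
X^d\min_{0<|k|\leq X}\|k\cdot\al\|
\]
tends to $0$ as $X\to\infty$. It is \textit{badly approximable} if this quantity stays away from $0$. Totally irrational singular vectors exist only for $d\geq 2$, where even $\omh=\infty$ is possible \cite[Chapter V]{Cas57}.

This leaves open the problem of finding the exponents of an arbitrary rotation of $\T^d$. We solve it for $\Gup$, $\Gup_{\cL}$ and $\Glo$, and we find the number that replaces the golden mean.

\subsection{Main results}
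From now on $\al$ is totally irrational, and $\frac{\infty}{\infty+1}$ is read as $1$.

\begin{thm}\label{Thm_1}
For every $\al$ and almost every $\be\in(0,1)^d$,
\[
\Gup(\al,\be)=\Gup_{\cL}(\al,\be)=\frac{\om}{\om+1}\qquad\text{and}\qquad \Glo(\al,\be)=\frac{\omh}{\omh+1}.
\]
\end{thm}

Behind these formulas is an estimate that holds at every length $N$. Put
\[
h_N(k)=\min\Big\{\frac{1}{\|k\cdot\al\|},\frac{N}{|k|}\Big\},\qquad R_N=\max_{k\in\Z^d\setminus\{0\}}h_N(k).
\]
Call $\be$ \textit{admissible} for $\al$ if, for each $i$, we have $\liminf\|q\be_i\|>0$ as $q$ runs through the denominators of the convergents of $\al_i$.

\begin{thm}\label{Thm_2}
For every $\al$ and $\be$ we have $D_N\ll R_N$. Conversely, for every $\al$:
\begin{enumerate}
\item if $\be$ is admissible, then $E_N\asymp D_N\asymp R_N$;
\item for almost every $\be$, we have $E_N\gg R_N/(\log N)^{2d}$ for $N\geq 2$.
\end{enumerate}
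\end{thm}

\begin{rem}\label{Rem_adm}
For a lacunary sequence $(t_j)$, the set of real $s$ with $\liminf\|t_js\|>0$ is winning for Schmidt's game \cite{BBFKW}. The denominators of the convergents of $\al_i$ form a union of two lacunary sequences. Hence the admissible $\be$ have full Hausdorff dimension for every $\al$.
\end{rem}

In particular, edit distance recognizes the two classical Diophantine classes defined above.

\begin{cor}\label{Cor_sing}
The vector $\al$ is singular if and only if $D_N/N^{\frac{d}{d+1}}\to\infty$ for some $\be$. It is badly approximable if and only if $D_N/N^{\frac{d}{d+1}}$ is bounded for every $\be$.
\end{cor}
\begin{proof}
The inequality $R_N\geq MN^{\frac{d}{d+1}}$ says that $\|k\cdot\al\|\leq M^{-d-1}X^{-d}$ has a solution with $0<|k|\leq X$, where $X=N^{\frac1{d+1}}/M$. So $R_N/N^{\frac{d}{d+1}}$ tends to infinity exactly when $\al$ is singular, and it is bounded exactly when $\al$ is badly approximable. Now apply Theorem \ref{Thm_2} and Remark \ref{Rem_adm}.
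\end{proof}

For $d\geq2$, the first class has Hausdorff dimension $d^2/(d+1)$ by the theorem of Cheung and Chevallier \cite{CC16}.

We turn to the boxes excluded from Theorem \ref{Thm_1}. Their existence is governed by the $d$-th \textit{metallic mean}
\[
\varphi_d=\frac{d+\sqrt{d^2+4}}{2},
\]
which is the positive root of $(w-1)(w-d+1)=d$. Note that $d<\varphi_d<d+1$.

\begin{thm}\label{Thm_3}
If $\om(\al)\leq\varphi_d$, then for every $\be\in(0,1)^d$,
\[
\Gup(\al,\be)=\Gup_{\cL}(\al,\be)=\frac{\om}{\om+1}\quad\text{and}\quad \Glo(\al,\be)=\Glo_{\cL}(\al,\be)=\frac{\omh}{\omh+1}.
\]
\end{thm}

\begin{thm}\label{Thm_4}
Let $d\geq2$ and $\varphi_d<w<\infty$. There is a totally irrational $\al\in(0,1)^d$ with $\om(\al)=w$ such that $\Gup(\al,\be)<w/(w+1)$ whenever $\be_1=\al_1$.
\end{thm}

\begin{rem}
We do not determine the fourth exponent $\Glo_{\cL}$ when $d\geq 2$ and $\om>\varphi_d$. In that range our results give only $\Glo_{\cL}\leq\omh/(\omh+1)$.
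\end{rem}

\subsection{Discussion of the proofs}
The upper bound uses the ``approach and follow'' strategy of \cite{BP}: shift one orbit until it is close to the other, and pay for the remaining mismatches. Cassels' transference theorem bounds the cost by a multiple of $R_N$.

For the lower bound we must exclude alignments whose shift keeps changing. As explained in \cite{BP} for $d=1$, such changes fail to help when the orbit drifts across the two ends of the interval at different times. Two further difficulties appear for $d\geq2$. A letter does not reveal which face of $B$ was crossed. Also, a crossing of the hyperplane $x_i=0$ is invisible unless the other coordinates lie in the face, and the crossings may stay invisible for very long stretches.

We therefore do not follow the alignment. We retain only that, near most matched positions, the two words have nearly equal Birkhoff sums over intervals of every length. On a set of measure bounded below, built from Bohr sets, these sums confine a point to a few small cubes. A character $k$ with large $h_N(k)$ shows that short orbit segments of these cubes cannot fill much of the torus.

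Theorem \ref{Thm_3} comes from a separate induction on scales, and $\varphi_d$ enters through Khintchine's transference inequality. For Theorem \ref{Thm_4} we construct a vector for which the ``round and synchronize'' strategy of \cite{BP} can be run in one coordinate without disturbing the others.

\vspace{3mm}
\textit{Structure of the paper.}
Section \ref{sec2} contains the consequences of transference, including the upper bound. Section \ref{sec3} treats Birkhoff sums, and Section \ref{sec4} deduces Theorems \ref{Thm_1} and \ref{Thm_2}. Theorems \ref{Thm_3} and \ref{Thm_4} are proved in Sections \ref{sec5} and \ref{sec6}.

\vspace{3mm}
\textit{Convention.}
Constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $\al$, $\be$ and fixed exponents, but not on lengths, scales or points. Lebesgue measure is denoted by $\cL$, and $e_1,\dots,e_d$ is the standard basis. We use freely that edit distance is a metric on words, is at most the Hamming distance, and is subadditive under concatenation. Also, $\ed_N(x,y)$ is nondecreasing in $N$, and $\ed_N(x,x+t\al)\leq|t|$ for $t\in\Z$.

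\section{Transference and the upper bound}\label{sec2}
The cost of approaching a displacement $b\in\T^d$ and then following it for time $N$ is measured by
\[
\rho_N(b)=\min_{t\in\Z}\max\{|t|,\,N\|b-t\al\|\}.
\]
For $L\geq1$, let $q_i(L)\leq L<\tilde q_i(L)$ be consecutive denominators of convergents of $\al_i$. With $q=q_i(L)$ and $\tilde q=\tilde q_i(L)$, recall that
\begin{equation}\label{Eq_cf}
\frac{1}{2\tilde q}<\|q\al_i\|=\min_{0<n<\tilde q}\|n\al_i\|<\frac1{\tilde q},\qquad \|n\al_i\|>\frac1{2q}\quad(0<n<q).
\end{equation}
Put $S_N=\max_i N/q_i(N)$. The main statement of this section is the following.

\begin{prop}\label{Prop_upper}
For all $b,x,y\in\T^d$ and $N\geq 1$,
\begin{gather}
\sup_{k\neq0}\|k\cdot b\|\,h_N(k)\ll\rho_N(b)\ll 1+\sup_{k\neq0}\|k\cdot b\|\,h_N(k),\label{Eq_dual}\\
\ed_N(x,y)\ll\rho_N(y-x)+S_N\ll R_N.\label{Eq_upper}
\end{gather}
\end{prop}

It rests on a theorem of Cassels.

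\begin{thm}\label{Thm_Cas}\cite[Chapter V, Theorem XVII]{Cas57}
There is $c_d>0$ with the following property. Let $b\in\T^d$, $C>0$ and $X>1$. If
\[
\|k\cdot b\|\leq c_d\max\{X\|k\cdot\al\|,\,C|k|\}\quad\text{for all }k\in\Z^d,
\]
then $\|b-t\al\|\leq C$ for some integer $t$ with $|t|\leq X$.
\end{thm}

As in \cite[Section 2]{Kim}, we keep the factor $\|k\cdot b\|$ instead of bounding it by $1/2$. This will be needed in Section \ref{sec6}.

\begin{proof}[Proof of Proposition \ref{Prop_upper}]
The inequality $\|k\cdot b\|\leq|t|\,\|k\cdot\al\|+d|k|\,\|b-t\al\|$ gives the left half of \eqref{Eq_dual}. For the right half, apply Theorem \ref{Thm_Cas} with $X=2+c_d^{-1}\sup_k\|k\cdot b\|h_N(k)$ and $C=X/N$.

Let $\partial(r)$ be the set of $x\in\T^d$ such that $\|x_i\|\leq r$ or $\|x_i-\be_i\|\leq r$ for some $i$. Cutting time into blocks of length $q_i(N)$ and using \eqref{Eq_cf}, we get for all $x$ and $r\geq 0$
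\begin{equation}\label{Eq_visits}
\#\{0\leq n<N: x+n\al\in\partial(r)\}\ll Nr+S_N.
\end{equation}
Let $t$ realize $\rho=\rho_N(y-x)$. If $\xi_n(x+t\al)\neq\xi_n(y)$, then $y+n\al\in\partial(\rho/N)$. This proves the first half of \eqref{Eq_upper}. The second follows from \eqref{Eq_dual}, since $1\leq N/q_i(N)=h_N(q_i(N)e_i)\leq R_N$.
\end{proof}

For $0<\gamma<1$, we have $R_N\geq N^\gamma$ if and only if $\|k\cdot\al\|\leq X^{-\gamma/(1-\gamma)}$ for some $0<|k|\leq X=N^{1-\gamma}$. Therefore
\begin{equation}\label{Eq_exp}
\limsup_{N\to\infty}\frac{\log R_N}{\log N}=\frac{\om}{\om+1},\qquad
\liminf_{N\to\infty}\frac{\log R_N}{\log N}=\frac{\omh}{\omh+1}.
\end{equation}
In the same way, Dirichlet's theorem gives $R_N\gg N^{d/(d+1)}$.

We record one more consequence of Theorem \ref{Thm_Cas}, for use in Section \ref{sec5}.

\begin{lem}\label{Lem_count}
Let $w>\om$. There is $C_w$ such that the following holds. If $P\subset\T^d$ is a product of arcs of lengths at least $r>0$, and $I\subset\Z$ is an interval with $|I|\geq C_wr^{-w}$ elements, then for all $x$,
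\[
\#\{n\in I:x+n\al\in P\}\asymp|I|\,\cL(P).
\]
\end{lem}
\begin{proof}
Since $\|k\cdot\al\|\gg|k|^{-w}$, Theorem \ref{Thm_Cas} applies to every $b$ with $C=r/4$ and some $X\asymp r^{-w}$. Hence $K=[-X-1,X+1]\times[-r/4,r/4]^d$ contains a fundamental domain of the unimodular lattice $\{(t,t\al+p):t\in\Z,\ p\in\Z^d\}$.

We have to count lattice points in a box $A$ of volume $|I|\cL(P)$. For large $C_w$, its sides are at least twice those of $K$. The count lies between the volumes of $\{u:u-K\subset A\}$ and $A+K$, and both are comparable to the volume of $A$.
\end{proof}

\section{Preliminaries on Birkhoff sums}\label{sec3}
Define a pseudometric on $\T^d$ by
\[
\Delta(x,y)=\sup_{T\geq1}\ \max_{\pm}\ \frac1T\Big|\sum_{n=0}^{T-1}\big(\xi_{\pm n}(x)-\xi_{\pm n}(y)\big)\Big|.
\]
For every real $T\geq1$ and every interval of integers $I\subset[-T,T]$, we have
\begin{equation}\label{Eq_int}
\Big|\sum_{n\in I}\big(\xi_n(x)-\xi_n(y)\big)\Big|\leq 5T\Delta(x,y).
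\end{equation}
The arithmetic of the box at scale $L$ enters through
\[
\kappa(L)=\min_{1\leq i\leq d}\max\Big\{\|q_i(L)\be_i\|,\ \frac{q_i(L)}{L}\Big\}\in(0,1].
\]
We prove here that Birkhoff sums nearly determine a point.

\begin{prop}\label{Prop_key}
For every sufficiently large $L$ there is a set $G\subset\T^d$ with $\cL(G)\gg1$ and the following property. Every $Y\subset G$ of $\Delta$-diameter at most $1/(30L)$ is a union of $\ll\kappa(L)^{-d}$ sets of $\|\cdot\|$-diameter $\ll1/L$.
\end{prop}

Fix $a>0$ with $1/a\in\Z$ and $20a\leq\min_i\min\{\be_i,1-\be_i\}$. We need the standard bound for Bohr sets: for all $u\in\T^d$ and all integers $J\geq1$,
\begin{equation}\label{Eq_Bohr}
\#\{0\leq j<J:\|ju\|\leq a\}\geq a^dJ.
\end{equation}
Indeed, one of $a^{-d}$ cubes of side $a$ contains $ju$ for at least $a^dJ$ indices $j$, and we subtract the least of these indices from each of them.

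Let $o=\be/2$ be the center of $B$, and let $o^{(i)}=o-(\be_i/2)e_i$ be the center of its face $x_i=0$. If $x_i$ is represented in $[-\frac12,\frac12)$, then by the choice of $a$,
\begin{equation}\label{Eq_face}
\|x-o^{(i)}\|\leq 6a\quad\Longrightarrow\quad\big(x\in B\iff x_i\geq0\big).
\end{equation}
We identify $Q=\{y:\|y-o\|\leq a\}$ with a cube in $\R^d$. For the rest of the section write $q_i=q_i(L)$, $\tilde q_i=\tilde q_i(L)$, $\theta_i=\|q_i\al_i\|$ and $\kappa=\kappa(L)$. Note that $\theta_i<1/L$.

\subsection{Construction of $G$}
For each $i$ let
\begin{align*}
\mathcal N_i&=\{0\leq n<q_i:\|o+n\al-o^{(i)}\|\leq a/2\},\\
\mathcal M_i&=\{n+jq_i: n\in\mathcal N_i,\ 0\leq j<\lfloor\tilde q_i/q_i\rfloor,\ \|jq_i\al\|\leq a\}\subset[0,\tilde q_i).
\end{align*}
Take $L$ so large that $1/q_i\leq a/2$ and, by equidistribution, $\#\mathcal N_i\gg q_i$. Then $\#\mathcal M_i\gg\tilde q_i$ by \eqref{Eq_Bohr}. Put
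\[
U_i=\bigcup_{m\in\mathcal M_i}\{u\in\T:\|u+m\al_i\|<\theta_i/2\},\qquad U=\prod_{i=1}^dU_i.
\]
The arcs in $U_i$ are disjoint by \eqref{Eq_cf}. Thus $\cL(U)\gg1$, and each $u\in U_i$ determines an index $m_i(u)=n+jq_i$. For this $n\in\mathcal N_i$,
\begin{equation}\label{Eq_near}
\|u+n\al_i\|\leq(j+\tfrac12)\theta_i<1/q_i.
\end{equation}
It follows that $U\subset Q$. Consequently, for $y\in U$ and $m=m_i(y_i)$,
\begin{equation}\label{Eq_anchor}
\|y+m\al-o^{(i)}\|\leq3a\qquad\text{and}\qquad\|y_i+m\al_i\|<\theta_i/2.
\end{equation}

Next we discard the points whose orbits pass near other faces too often around time $m$. Let $0<\sigma<1/6$ be a constant. Suppose that $y_i\in U_i$ and that $r$ is a power of $2$ with $\theta_i\leq r\leq2\sigma/q_i$. Define
\[
I_{i,r}(y)=\{n\in\Z:|n-m_i(y_i)|\leq q_ir/\theta_i\}.
\]
Let $Z_{i,r}(y)$ be the set of $n\in I_{i,r}(y)$ such that, for some $l\neq i$, the point $y_l+n\al_l$ is within $r$ of $0$ or of $\be_l$.

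The interval $I_{i,r}(y)$ depends only on $y_i$ and has at most $3q_ir/\theta_i$ elements. So the mean of $\#Z_{i,r}(y)$ over the other coordinates, taken in the whole of $\T^{d-1}$, is at most $12dq_ir^2/\theta_i$. By Markov's inequality, the bound
\begin{equation}\label{Eq_noise}
\#Z_{i,r}(y)\leq\frac{a^dr}{8\theta_i}
\end{equation}
fails on a set of measure at most $96da^{-d}q_ir$. The sum over all $i$ and $r$ is at most $384d^2a^{-d}\sigma$. Fix $\sigma$, independently of $L$, so that this is at most $\cL(U)/2$. Let $G$ be the set of $y\in U$ that satisfy \eqref{Eq_noise} for all $i$ and $r$. Then $\cL(G)\gg1$.

\subsection{The covering property}
\begin{proof}[Proof of Proposition \ref{Prop_key}]
Let $Y\subset G$ have $\Delta$-diameter at most $1/(30L)$. By \eqref{Eq_int}, each letter $\xi_n$ with $0\leq n\leq L$ is constant on $Y$.

For $n\in\mathcal N_i$, let $s_n$ be the representative of $-n\al_i$ within $a/2$ of $o_i$. By \eqref{Eq_face}, a point $y\in Q$ has $\xi_n(y)=1$ if and only if $y_i\geq s_n$. Hence the $i$-th coordinates of the points of $Y$ lie in a single one of the intervals into which the $s_n$ cut $\R$. By \eqref{Eq_near}, they lie within $1/q_i$ of an endpoint of that interval. We can therefore split $Y$ into $\ll\kappa^{-d}$ pieces such that any two points $y,y'$ of one piece satisfy
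\begin{equation}\label{Eq_piece}
|y_i-y_i'|\leq\sigma\kappa/q_i\quad\text{for all }i.
\end{equation}

We claim that each piece has diameter at most $3a^{-d}/L$. Otherwise there are $y$ and $y'=y+z$ in one piece and an index $i$ with
\[
z_i=|z|>3a^{-d}/L.
\]
Write $q=q_i$, $\theta=\theta_i$ and $m=m_i(y_i)$. By \eqref{Eq_piece} we have $\kappa>q/L$, and so $\kappa\leq\|q\be_i\|$. Let $r$ be the power of $2$ with $z_i\leq r<2z_i$. Then $\theta\leq r\leq2\sigma\kappa/q$. We compare the two words on $I=I_{i,r}(y)$.

First, the face $x_i=\be_i$ is not approached during $I$. For $n\in I$ and $x=y+n\al$, \eqref{Eq_anchor} gives
\[
\|qx_i\|\leq q\theta/2+|n-m|\theta\leq2qr.
\]
If $\|x_i-\be_i\|\leq r$, we would get $\|q\be_i\|\leq3qr\leq6\sigma\kappa<\kappa$, which is false. Since $z_i>0$, it follows that
\begin{equation}\label{Eq_mono}
\xi_n(y')\geq\xi_n(y)\quad\text{for all }n\in I\setminus Z_{i,r}(y).
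\end{equation}

Second, the face $x_i=0$ separates the two orbits many times. Consider the integers $j$ with
\[
1\leq j\leq z_i/\theta-1/2\qquad\text{and}\qquad\|jq\al\|\leq a.
\]
Since $a^dz_i/\theta>3$, \eqref{Eq_Bohr} shows that their number is at least
\[
a^d\Big(\frac{z_i}{\theta}-\frac12\Big)-1\geq\frac{a^dz_i}{2\theta}\geq\frac{a^dr}{4\theta}.
\]
For each such $j$ let $n=m\pm jq\in I$, with the sign for which $\pm q\al_i\equiv-\theta \pmod 1$. By \eqref{Eq_anchor}, the points $x=y+n\al$ and $x+z$ are within $6a$ of $o^{(i)}$, and $x_i<0\leq x_i+z_i$. Thus $\xi_n(y)=0$ and $\xi_n(y')=1$ by \eqref{Eq_face}.

Combining this with \eqref{Eq_mono} and \eqref{Eq_noise}, we obtain
\[
\sum_{n\in I}\big(\xi_n(y')-\xi_n(y)\big)\geq\frac{a^dr}{8\theta}.
\]
We have $I\subset[-2/\theta,2/\theta]$, because $0\leq m<\tilde q_i<1/\theta$ and $qr\leq1$. So \eqref{Eq_int} yields $\Delta(y,y')\geq a^dr/80>1/(30L)$, a contradiction.
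\end{proof}

\section{Lower bounds for almost every box}\label{sec4}
Theorems \ref{Thm_1} and \ref{Thm_2} both follow from the next estimate, which holds for every box.

\begin{thm}\label{Thm_Sec4}
There is $C=C(\al,\be)$ such that for all $N\geq1$, all $k\in\Z^d\setminus\{0\}$ and all $L\geq1$ with $L\geq C\kappa(L)^{-d}|k|$,
\[
E_N\gg\min\Big\{\frac NL,\ \frac{\kappa(L)^d}{\|k\cdot\al\|}\Big\}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm_2}]
The upper bound is \eqref{Eq_upper}. Choose $k$ with $h_N(k)=R_N$, and note that $|k|\leq N$. If $\be$ is admissible, then $\kappa(L)\gg1$, and we take for $L$ a large constant multiple of $|k|$. This proves (1).

By the Borel--Cantelli lemma, for almost every $\be$ the $j$-th denominator $q$ of $\al_i$ satisfies $\|q\be_i\|\gg j^{-2}$. The denominators grow exponentially, so $\kappa(L)\gg(\log N)^{-2}$ for $L\leq N^2$. Taking for $L$ a large constant multiple of $|k|(\log N)^{2d}$ proves (2) for large $N$. The remaining $N$ are covered by $E_N\geq E_1>0$.
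\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_1}]
The values of $\Gup$ and $\Glo$ follow from Theorem \ref{Thm_2} and \eqref{Eq_exp}. It remains to bound $\Gup_{\cL}$ from below. Choose $N_j\to\infty$ realizing the upper limit in \eqref{Eq_exp}, and $k^{(j)}$ with $h_{N_j}(k^{(j)})=R_{N_j}$.

For a positive integer $M$ and any $j$, the inequality
\begin{equation}\label{Eq_goodj}
\kappa(M|k^{(j)}|)\geq M^{-1/(2d)}
\end{equation}
holds on a set of $\be$ of measure at least $1-2dM^{-1/(2d)}$. The set $\Omega_M$ of $\be$ for which it holds for infinitely many $j$ has at least this measure too. Hence almost every $\be$ lies in $\Omega_M$ for infinitely many $M$.

Fix such a $\be$ and such an $M\geq C(\al,\be)^2$. For each $j$ satisfying \eqref{Eq_goodj}, Theorem \ref{Thm_Sec4} with $L=M|k^{(j)}|$ gives $E_{N_j}\gg R_{N_j}$. As $\ed_{N_j}\ll R_{N_j}$ everywhere, we have $\ed_{N_j}(x,y)\gg R_{N_j}$ on a set of measure $\gg1$. The pairs that lie in infinitely many of these sets have positive measure. Therefore $\Gup_{\cL}\geq\om/(\om+1)$.
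\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Sec4}]
Since $L\geq C$, we may assume that $L$ is large. Let $G$ be given by Proposition \ref{Prop_key}, put $\delta=1/(60L)$, and let $H>0$. Define
\begin{align*}
Y_x&=\{y\in G:\Delta(x,y)\leq\delta\},\\
A&=\{(x,y): y+t\al\in Y_x\text{ for some integer }|t|\leq H\}.
\end{align*}
We estimate $\cL(A)$ from both sides.

Each $Y_x$ has $\Delta$-diameter at most $1/(30L)$. So for fixed $x$, the condition $(x,y)\in A$ confines $k\cdot y$ to $\ll\kappa(L)^{-d}$ arcs of length $\ll|k|/L+H\|k\cdot\al\|$. Since $k\cdot y$ is uniformly distributed in $\T$,
\[
\cL(A)\ll\kappa(L)^{-d}\big(|k|/L+H\|k\cdot\al\|\big).
\]
Take $H=\kappa(L)^d/(C\|k\cdot\al\|)$. If $C$ is large enough, then
\begin{equation}\label{Eq_Aup}
\cL(A)\leq\cL(G)/2.
\end{equation}

For the opposite estimate, fix an optimal matching for each pair of words of length $N$. Given $x$ and $y$, use these matchings on all the blocks $[jN,(j+1)N)$, $j\in\Z$. We get sets $V,V'\subset\Z$ and an increasing bijection $\pi:\Z\setminus V\to\Z\setminus V'$ that preserves the blocks and satisfies $\xi_n(x)=\xi_{\pi(n)}(y)$. In the block $[0,N)$, each of $V$ and $V'$ has $\ed_N(x,y)$ elements, and $|\pi(n)-n|\leq\ed_N(x,y)$.

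Call $n$ \textit{crowded} for $V$ if, for some $T\geq1$, one of the intervals $[n,n+T)$ and $(n-T,n]$ contains more than $\delta T$ elements of $V$. Every element of $V$ is crowded. On $\T^{2d}\times\{0,\dots,N-1\}$, consider the measure preserving map that sends $(x,y,n)$ to $(x,y,n+1)$ if $n<N-1$, and to $(x+N\al,y+N\al,0)$ otherwise. Apply the maximal ergodic theorem, for this map and for its inverse, to the indicator of $\{n\in V\}$. It shows that the mean number of crowded $n\in[0,N)$ is at most $2E_N/\delta$. The same holds for $V'$.

Suppose that $n$ is not crowded for $V$ and that $\pi(n)$ is not crowded for $V'$. Then $[n,n+T)$ and $[\pi(n),\pi(n)+T)$ each contain at least $T'=\lceil(1-\delta)T\rceil$ matched positions, and the first $T'$ of these correspond under $\pi$. So the sums of the letters over the two intervals differ by at most $T-T'\leq\delta T$. The same is true to the left. Hence
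\begin{equation}\label{Eq_close}
\Delta(x+n\al,\ y+\pi(n)\al)\leq\delta.
\end{equation}

Now list the $m\in[0,N)$ with $y+m\al\in G$. On average there are $N\cL(G)$ of them. Delete those that are crowded for $V'$, and then those for which $\pi^{-1}(m)$ is crowded for $V$. If $\ed_N(x,y)>H$, delete the whole list. On average we have deleted at most $4E_N/\delta+NE_N/H$ entries. For each remaining $m$, the integer $n=\pi^{-1}(m)\in[0,N)$ satisfies $(x+n\al,y+n\al)\in A$, by \eqref{Eq_close}. Integrating, we find
\[
N\cL(A)\geq N\cL(G)-4E_N/\delta-NE_N/H.
\]
Together with \eqref{Eq_Aup} and $\cL(G)\gg1$, this gives $E_N\gg\min\{\delta N,H\}$.
\end{proof}

\section{Lower bounds for every box}\label{sec5}
Below the metallic mean, a single shift is almost optimal for each individual pair of points that are not too close. This is more precise than Theorem \ref{Thm_3}.

\begin{thm}\label{Thm_Sec5}
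Suppose that $\om\leq\varphi_d$. Let $\be\in(0,1)^d$, $\gamma>1-1/\om$ and $\eps>0$. For all large $N$ and all $x,y$ with $\rho_N(y-x)\geq N^\gamma$,
\[
\ed_N(x,y)\gg N^{-\eps}\rho_N(y-x).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm_3}]
Since $\om<d+1$, we can fix $\gamma$ with $1-1/\om<\gamma<d/(d+1)$. Let $0<\eps<d/(d+1)-\gamma$. If $h_N(k)=R_N$, then $\rho_N(b)\gg\|k\cdot b\|R_N$ by \eqref{Eq_dual}. So $\rho_N(b)<N^{-\eps}R_N$ only on a set of $b$ of measure $\ll N^{-\eps}$.

By the Borel--Cantelli lemma, almost every pair satisfies $\rho_N(y-x)\geq N^{-\eps}R_N\geq N^\gamma$ for all large powers $N$ of $2$. For these $N$, Theorem \ref{Thm_Sec5} gives $\ed_N(x,y)\gg N^{-2\eps}R_N$. This extends to all large $N$, because $\ed_N$ and $R_N$ are nondecreasing and $R_{2N}\leq2R_N$. Now use \eqref{Eq_upper} and \eqref{Eq_exp}, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Sec5}]
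Let $\lambda\geq1/d$ be the supremum of the numbers $v$ such that $\|t\al\|\leq t^{-v}$ for infinitely many positive integers $t$. Khintchine's transference inequality \cite[Chapter V]{Cas57} states that $\om\geq d\lambda+d-1$. Hence
\[
\lambda(\om-1)\leq(\om-d+1)(\om-1)/d\leq1.
\]
We can therefore fix $w>\om$ and $v>\lambda$ with
\begin{equation}\label{Eq_vw}
w(1-\gamma)<1\qquad\text{and}\qquad v(w-1)\leq1+v\eps/2.
\end{equation}

We first locate the mismatches caused by a fixed displacement. Put $b_0=\min_i\min\{\be_i,1-\be_i\}$. If $\|z\|\geq r>0$, then the set
\[
W(z,r)=\{u\in\partial(r):\mathbf 1_B(u)\neq\mathbf 1_B(u+z)\}
\]
contains a product of arcs, one of length $b_0r$ and the others of length at least $b_0$. To see this, let $\|z_i\|\geq r$ and $J=[0,\be_i)$. The sets $J\setminus(J-z_i)$ and $(J-z_i)\setminus J$ are arcs of length $\min\{\|z_i\|,\be_i,1-\be_i\}\geq b_0r$, and one of them has $0$ as an endpoint. Take its subarc of length $b_0r$ next to $0$. In each coordinate $l\neq i$, take $[0,\be_l)$ in the first case and $[0,\be_l)-z_l$ in the second.

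Write $D=\ed_N(x,y)$ and $r_0=\rho_N(y-x)/N$, so that $1/N\leq N^{\gamma-1}\leq r_0\leq1/2$. We may assume that $D<Nr_0$. Let $\pi$ be an optimal matching of the two words. For matched $n$, put
\[
z(n)=y-x+(\pi(n)-n)\al.
\]
Since $|\pi(n)-n|\leq D$, the definition of $\rho_N$ gives $\|z(n)\|\geq r_0$. The total variation of $\pi(n)-n$ is at most $2D$. Let $\Phi(r)$ be the number of matched $n$ with $x+n\al\in\partial(r)$ and $\|z(n)\|\geq r$. We claim that
\begin{equation}\label{Eq_rec}
\Phi(r)\ll N^\eps D+\Phi(r')\qquad\text{for } r_0\leq r\leq\tfrac12,\quad r'=rN^{v\eps/4}.
\end{equation}

Let $T=\lceil C_w(b_0r)^{-w}\rceil$. By \eqref{Eq_vw}, $T\leq N$ for large $N$. Partition $[0,N)$ into intervals with lengths in $[T,2T)$. Call an interval \textit{active} if it contains a matched $n_0$ with $r\leq\|z(n_0)\|<r'$. Any $n$ counted by $\Phi(r)$ but not by $\Phi(r')$ lies in an active interval. By Lemma \ref{Lem_count}, each interval contains $\ll rT$ times $n$ with $x+n\al\in\partial(r)$. So it suffices to show that there are $\ll(N^\eps D+\Phi(r'))/(rT)$ active intervals.

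The oscillation of $\pi(n)-n$ exceeds $rTN^{-\eps}$ on at most $2N^\eps D/(rT)$ intervals. Let $I$ be any other active interval, with $n_0$ as above. For $0<|t|\leq rTN^{-\eps}$, \eqref{Eq_vw} and $r\geq1/N$ give
\[
\|t\al\|\gg|t|^{-v}\gg r^{v(w-1)}N^{v\eps}\geq rN^{v\eps/2}.
\]
Thus $\|t\al\|>2r'$ once $N$ is large. It follows that every matched $n\in I$ has either $z(n)=z(n_0)$ or $\|z(n)\|\geq r'$.

By Lemma \ref{Lem_count}, there are $\gg rT$ times $n\in I$ with $x+n\al\in W(z(n_0),r)$. None of them can be matched with $z(n)=z(n_0)$. So each is either unmatched or counted by $\Phi(r')$. There are thus $\ll(D+\Phi(r'))/(rT)$ such intervals $I$, and \eqref{Eq_rec} follows.

Since $\Phi(r)=0$ for $r>1/2$, at most $\lceil4/(v\eps)\rceil$ applications of \eqref{Eq_rec} give $\Phi(r_0)\ll N^\eps D$. On the other hand, Lemma \ref{Lem_count} gives
\[
\Phi(r_0)+D\geq\#\{0\leq n<N:x+n\al\in\partial(r_0)\}\gg Nr_0.
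\]
Hence $N^\eps D\gg\rho_N(y-x)$.
\end{proof}

\section{Exceptional boxes}\label{sec6}
It remains to prove Theorem \ref{Thm_4}. Let $d\geq2$ and $w>\varphi_d$. Choose $v\in(d,w)$ with $(w-1)(v-d+1)>d$. For $\eps>0$ put
\[
\tau=w-1-\eps,\qquad\mu=\tau/d-\eps.
\]
We fix $\eps$ so small that
\begin{gather}
\tau>1,\qquad\eps\leq1/w,\qquad (w+1)v/(v+1)\leq w-\eps,\label{Eq_par1}\\
\mu v>\tau,\qquad\mu(v-d)>2\eps,\qquad\mu(v-d+1)>1+2\eps.\label{Eq_par2}
\end{gather}
For a prime $\ell$, let $X_\ell=\{j\ell e_1: j\in\Z,\ 0<|j\ell|\leq\ell^w/4\}$.

\begin{prop}\label{Prop_vector}
There are $\al\in(0,1)^d$, $c>0$ and primes $\ell_1,\ell_2,\dots$ with $\ell_{j+1}\geq\ell_j^2$ such that:
\begin{enumerate}
\item for each $\ell=\ell_j$ there are integers $0<p<\ell$ and $0<t\leq2\ell^\tau$ with
\[
\ell^{-w}\leq\ell\al_1-p\leq2\ell^{-w}\qquad\text{and}\qquad\|t\al-e_1/\ell\|\leq\ell^{-1-\eps};
\]
\item $\|k\cdot\al\|\geq c|k|^{-v}$ for all nonzero $k\notin\bigcup_jX_{\ell_j}$.
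\end{enumerate}
\end{prop}

By (1), every $k\in X_{\ell_j}$ satisfies $\|k\cdot\al\|\geq\ell_j^{-w}\geq|k|^{-w}$. Hence $\|k\cdot\al\|\gg|k|^{-w}$ for all $k\neq0$. So $\al$ is totally irrational, and $\om(\al)=w$. Moreover,
\begin{equation}\label{Eq_h}
h_N(k)\ll
\begin{cases}
\min\{\ell_j^w,\,N/\ell_j\}&\text{if }k\in X_{\ell_j},\\
N^{v/(v+1)}&\text{if }k\notin\bigcup_jX_{\ell_j}.
\end{cases}
\end{equation}
Since $\|q_i(N)\al_i\|<1/N$, we also have $S_N\ll N^{1-1/w}$.

\subsection{Synchronizing the first coordinate}
\begin{proof}[Proof of Theorem \ref{Thm_4}]
Take $\al$ from Proposition \ref{Prop_vector} and let $\be_1=\al_1$. Fix $\ell=\ell_j$, with $p$ and $t$ as in (1). Put $\theta=\ell\al_1-p$, $\eta=\ell^{-1-\eps}$ and $N=\lceil\ell^{w+1}\rceil$. By \eqref{Eq_par1}, $S_N\ll\ell^{w-1/w}\leq\ell^{w-\eps}$. We claim that
\begin{equation}\label{Eq_gain}
D_N\ll\ell^{w-\eps}.
\end{equation}

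Given $x$ and $y$, choose $\zeta\in[0,1/\ell)$ with $\ell(y_1-x_1-\zeta)\in\Z$. Put $x'=x+\zeta e_1$ and $b=y-x'$. Then $\|k\cdot b\|=0$ for $k\in X_\ell$. For all other $k$, \eqref{Eq_h}, \eqref{Eq_par1} and the growth of the primes give $h_N(k)\ll\ell^{w-\eps}$. Proposition \ref{Prop_upper} now yields $\ed_N(x',y)\ll\ell^{w-\eps}$.

To compare $x$ with $x'$, define
\[
\chi(n)=\big\lfloor\{\ell x_1+n\theta\}+\ell\zeta\big\rfloor\in\{0,1\},
\]
where braces denote the fractional part. Consider the three points
\[
u_n=x+n\al,\qquad u_n^*=u_n+\Big(\zeta-\frac{\chi(n)}{\ell}\Big)e_1,\qquad u_n'=x'+(n-\chi(n)t)\al.
\]
The first coordinates of $u_n$ and $u_n^*$ lie in the same arc $[s/\ell,(s+1)/\ell)$, $s\in\Z$, and their other coordinates agree. Also $\|u_n'-u_n^*\|\leq\eta$ and $|\be_1-p/\ell|\leq\eta$. Therefore $\mathbf 1_B(u_n)=\mathbf 1_B(u_n')$ unless $u_n$ or $u_n'$ lies in $\partial(2\eta)$. By \eqref{Eq_visits}, applied to $x$, $x'$ and $x'-t\al$, this exception occurs for $\ll N\eta+S_N\ll\ell^{w-\eps}$ values of $n\in[0,N)$.

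Since $N\theta\ll\ell$, we can cut $[0,N)$ into $\ll\ell$ intervals on which $\chi$ is constant. On each of them, shifting the word of $x'$ by $\chi t$ costs at most $t$. By subadditivity,
\[
\ed_N(x,x')\ll\ell t+\ell^{w-\eps}\ll\ell^{w-\eps}.
\]
This proves \eqref{Eq_gain}.

Now let $N$ be arbitrary, and let $h_N(k)=R_N$. If $k\notin\bigcup_jX_{\ell_j}$, then $D_N\ll N^{v/(v+1)}$. Otherwise $k\in X_\ell$ for some $\ell=\ell_j$, and
\[
D_N\ll R_N\ll\min\{\ell^w,N/\ell\}.
\]
From \eqref{Eq_gain}, monotonicity and subadditivity we also get
\[
D_N\ll\ell^{-\eps}\max\{\ell^w,N/\ell\}.
\]
Together these give $D_N^{w+1}\ll\ell^{-\eps}\,\ell^w(N/\ell)^w=\ell^{-\eps}N^w$. Finally, $\ell^w\gg R_N\gg N^{1/2}$. We conclude that
\[
\Gup(\al,\be)\leq\max\Big\{\frac{v}{v+1},\ \frac{w-\eps/(2w)}{w+1}\Big\}<\frac{w}{w+1}.\qedhere
\]
\end{proof}

\subsection{Construction of the vector}
In this subsection, implied constants depend only on $d,w,v,\eps$. Let $\ell$ be a large prime and $\eta=\ell^{-1-\eps}$. As $\tau>1$, for each $0<p<\ell$ we can fix an integer $t=t_p\in[\ell^\tau,2\ell^\tau]$ with $pt\equiv1\pmod\ell$. Choose independently and uniformly
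\[
p\in\{1,\dots,\ell-1\},\qquad\theta\in[\ell^{-w},2\ell^{-w}],\qquad u\in[-\eta,\eta]^{d-1},
\]
and then choose $s\in(\Z/t\Z)^{d-1}$ uniformly. Let $\nu_\ell$ be the law of
\[
\al=\Big(\frac{p+\theta}{\ell},\ \frac{s+u}{t}\Big)\in\T^d.
\]
This measure is absolutely continuous, and $\nu_\ell\to\cL$ weakly as $\ell\to\infty$. Its support $K_\ell$ is a finite union of closed boxes. Modulo $\Z^d$,
\[
t\al\equiv(\vartheta,u),\qquad\text{where }\vartheta=(1+t\theta)/\ell\ \text{ and }\ 0<t\theta\leq4\eta.
\]
Hence every point of $K_\ell$ satisfies Proposition \ref{Prop_vector}(1) for the prime $\ell$.

\begin{lem}\label{Lem_tail}
For every $M\geq1$,
\[
\limsup_{\ell\to\infty}\sum_{|k|\geq M,\ k\notin X_\ell}\nu_\ell\big\{\al:\|k\cdot\al\|\leq|k|^{-v}\big\}\ll M^{d-v}.
\]
\end{lem}
\begin{proof}
Write $k=(k_1,k')$, and suppose first that $k'=0$. If $|k|\leq\ell^w/4$, then $\ell\nmid k_1$ and $\|k\cdot\al\|\geq\frac12\|k_1p/\ell\|$. Since $k_1p$ is a uniform nonzero residue modulo $\ell$, the term of $k$ is at most $8|k|^{-v}$. If $|k|>\ell^w/4$, then for fixed $p$ the number $k_1\al_1$ is uniform on an interval of length at least $1/(4\ell)$. So the term is $\ll\ell|k|^{-v}$. Altogether the vectors with $k'=0$ contribute $\ll M^{1-v}+\ell^{1-w(v-1)}$, and the second summand tends to $0$.

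For $k'\neq0$ we condition on $p$ and $\theta$. Let $g(k')$ be the greatest common divisor of $t$ and the entries of $k'$. Given $u$ as well, $k\cdot\al$ is uniform on a coset of the subgroup of $\T$ generated by $g(k')/t$. Hence, for $\psi>0$,
\begin{equation}\label{Eq_coset}
\mathbb P\big(\|k\cdot\al\|\leq\psi\ \big|\ p,\theta,u\big)\leq2\psi+g(k')/t.
\end{equation}
Since $d\geq2$, the divisor bound gives, for $Y\geq 1$,
\begin{equation}\label{Eq_gcd}
\sum_{0<|k'|\leq Y}g(k')\leq\sum_{g\mid t,\ g\leq Y}g\,(3Y/g)^{d-1}\ll Y^{d-1}\ell^{\eps/2}.
\end{equation}
So the range $M\leq|k|\leq\ell^\mu$ contributes $\ll M^{d-v}+\ell^{\mu d+\eps/2-\tau}$. The second summand tends to $0$, as $\mu d-\tau=-d\eps$.

Finally, consider $Y\leq|k|<2Y$ with $Y\geq\ell^\mu$, and put $\psi=Y^{-v}$. By \eqref{Eq_par2}, $\psi\leq1/t$ for large $\ell$. The probability in \eqref{Eq_coset} is then at most $3g(k')/t$, and it vanishes unless
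\begin{equation}\label{Eq_nec}
\|k_1\vartheta+k'\cdot u\|\leq t\psi.
\end{equation}
As $k'\neq0$, the law of $k'\cdot u$ is a mixture of uniform laws on intervals of length $2\eta$. Since $2\eta<\vartheta\leq2/\ell$, an arc of this length contains $k_1\vartheta$ for $\ll1+Y/\ell$ values of $k_1$ with $|k_1|<2Y$. By Fubini's theorem, the probabilities of \eqref{Eq_nec}, summed over these $k_1$, total $\ll(1+Y/\ell)\,t\psi/\eta$. By \eqref{Eq_gcd}, the range $Y\leq|k|<2Y$ therefore contributes
\[
\ll\ell^{1+3\eps/2}Y^{d-1-v}+\ell^{3\eps/2}Y^{d-v}.
\]
The sum over $Y=2^n\ell^\mu$, $n\geq0$, tends to $0$ by \eqref{Eq_par2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_vector}]
Given $0<c\leq1$ and primes $\ell_1,\dots,\ell_j$, let $F_j$ be the set of $\al\in K_{\ell_1}\cap\dots\cap K_{\ell_j}$ such that
\begin{equation}\label{Eq_dio}
\|k\cdot\al\|\geq c|k|^{-v}\quad\text{for all nonzero }k\notin X_{\ell_1}\cup\dots\cup X_{\ell_j}.
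\end{equation}
For $j=0$ the intersection is $\T^d$. Since $v>d$, we can fix $c$ so that $\cL(F_0)>0$.

Suppose that $\cL(F_j)>0$. Let $F_j^M\supset F_j$ be the set obtained by imposing \eqref{Eq_dio} only for $|k|<M$. Its boundary is null, so $\nu_\ell(F_j^M)\to\cL(F_j^M)\geq\cL(F_j)$. Choose $M$ so that the upper limit in Lemma \ref{Lem_tail} is less than $\cL(F_j)/2$. For any large enough prime $\ell_{j+1}$, which we take to exceed the squares of the earlier ones, we then have $\nu_{\ell_{j+1}}(F_{j+1})>0$. By absolute continuity, $\cL(F_{j+1})>0$.

This defines the primes inductively. Pick a point in each $F_j$, and let $\al$ be a limit point of the resulting sequence. All the conditions involved are closed. Hence $\al$ lies in every $K_{\ell_j}$ and satisfies (2). Its coordinates are then irrational, so it has a representative in $(0,1)^d$.
\end{proof}

\end{document}
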